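\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\Ft{\mathcal{F}_{t}}
\def\tF{\widetilde{\mathcal{F}}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title[Critical metrics and intermediate Ricci curvature]{Sharp rigidity of critical metrics for quadratic functionals under intermediate Ricci curvature bounds}
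\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino proved that, for $t<-1/2$, a critical metric of $\int |Ric|^{2}+t\int R^{2}$ with non-negative sectional curvature on a closed $n$-manifold is Einstein. We determine exactly which intermediate Ricci curvatures can replace the sectional curvature in this theorem: the condition $Ric_{k}\geq 0$ suffices if and only if $k\leq\max\{2,n-2\}$. In this range the manifold need only be complete. In particular, non-negative Ricci curvature is enough in dimension three, whereas in every dimension $n\geq 4$ we construct closed non-Einstein critical metrics with $t<-1/2$ and positive Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

\noindent All manifolds in this paper are connected, without boundary and of dimension $n\geq3$. For a Riemannian metric $g$ we write $Ric$, $R$ and $E=Ric-\frac1n Rg$ for its Ricci tensor, scalar curvature and trace-less Ricci tensor. We study the quadratic functionals
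$$
\Ft \,=\, \int |Ric|^{2}\,dV+t\int R^{2}\,dV\,,\qquad t\in\RR\,.
$$
A metric is called \emph{critical} for $\Ft$ if the first variation vanishes along all compactly supported, volume preserving deformations. On a closed manifold these are, up to scaling, the critical points of $\Ft$ among metrics of unit volume. See~\cite[Chapter 4]{besse} and~\cite{gv1} for background.

Einstein metrics are critical for all values of $t$, and one would like to know which curvature conditions rule out other solutions. Catino~\cite[Theorem 1.1]{catino} showed that on a closed manifold non-negative sectional curvature does so when $t<-1/2$. The products $\SS^{2}\times T^{n-2}$, which are critical for $t=-1/2$, show that the threshold is sharp. Some curvature condition is needed, in view of the four-dimensional examples of Gursky and Viaclovsky~\cite{gv2} (see~\cite[Remark 1.3]{catino}). Bernardini~\cite[Theorem 1]{bernardini} relaxed the hypothesis, for closed manifolds and $t\leq-1/2$, to
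\begin{equation}\label{eq-bern}
R\geq 0\qquad\hbox{and}\qquad Sec\,>\,\frac{1+2t}{(n-2)^{2}}\,R\,.
\end{equation}
Results under other pointwise or integral pinching conditions can be found in~\cite{huang,mhlc}. Complete critical metrics without volume constraint were studied in~\cite{cmm}, for $n=3$ and $t>-1/3$.

\medskip

The theorems of Catino and Bernardini require a bound on each sectional curvature, although $\Ft$ involves only the Ricci tensor. This raises the question whether $Ric\geq0$ is enough. We answer it in every dimension, together with the same question for all the conditions in between. For $1\leq k\leq n-1$ and a function $\phi$, we write $Ric_{k}\geq\phi$ if
$$
\sum_{i=1}^{k}Sec(e_{0},e_{i})\,\geq\,\phi
$$
for all orthonormal tangent vectors $e_{0},\dots,e_{k}$. The condition $Ric_{k}\geq0$ becomes weaker as $k$ grows. It means $Sec\geq0$ for $k=1$ and $Ric\geq0$ for $k=n-1$. Set
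$$
k_{n}\,=\,\max\{2,n-2\}\,.
$$
Our main rigidity result needs neither compactness nor any growth or integrability assumption.

\begin{teo}\label{t-main}
Let $(M^{n},g)$, $n\geq3$, be complete and critical for $\Ft$, with $t<-1/2$. If $Ric_{k_{n}}\geq0$, then $g$ is Einstein.
\end{teo}

On closed manifolds we can allow some negative curvature and include the value $t=-1/2$.

\begin{teo}\label{t-closed}
Let $(M^{n},g)$, $n\geq3$, be closed and critical for $\Ft$, with $t\leq-1/2$, and suppose that
\begin{equation}\label{eq-pinch}
Ric_{k_{n}}\,\geq\,k_{n}\,\frac{1+2t}{(n-2)^{2}}\,R\,.
\end{equation}
If $g$ is not Einstein, then $t=-1/2$ and the universal cover is the Riemannian product of a round $\SS^{2}$ with flat $\RR^{n-2}$ or, when $n=4$, possibly with a second round $\SS^{2}$.
\end{teo}

\begin{rem}
Condition~\eqref{eq-pinch} asks for the bound~\eqref{eq-bern} only on averages of $k_{n}$ sectional curvatures, and it allows equality. Thus Theorem~\ref{t-closed} contains~\cite[Theorems 1.1 and 1.2]{catino} and~\cite[Theorem 1]{bernardini}.
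\end{rem}

In each dimension the next weaker condition does not imply rigidity.

\begin{teo}\label{t-ex}
There exist non-Einstein critical metrics for $\Ft$
\begin{itemize}
\item[(i)] on $\SS^{1}\times\SS^{2}$ with $R>0$, for every $t<-1/2$ sufficiently close to $-1/2$;
\item[(ii)] on $\SS^{2}\times\SS^{2}$ with $Ric>0$, for every $t<-1/2$ sufficiently close to $-1/2$;
\item[(iii)] on each of the manifolds $\SS^{3}\times\SS^{2}$, $\SS^{3}\times\SS^{3}$ and $\SS^{3}\times\SS^{2}\times\SS^{n-5}$, $n\geq7$, with $Ric>0$, for a sequence of values of $t$ tending to $-\infty$.
\end{itemize}
Moreover, the values of $t$ for which some closed manifold carries a non-Einstein critical metric with $Ric>0$ are dense in $(-\infty,-1/2)$.
\end{teo}

Theorems~\ref{t-main} and~\ref{t-ex} together give the following sharp form of Catino's theorem.

\begin{cor}
For $n\geq3$ and $1\leq k\leq n-1$, the following are equivalent:
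\begin{itemize}
\item[(a)] for all $t<-1/2$, every closed $\Ft$-critical $n$-manifold with $Ric_{k}\geq0$ is Einstein;
\item[(b)] for all $t<-1/2$, every complete $\Ft$-critical $n$-manifold with $Ric_{k}\geq0$ is Einstein;
\item[(c)] $k\leq\max\{2,n-2\}$.
\end{itemize}
\end{cor}

\begin{rem}
We do not know whether examples with $Ric>0$ exist for each individual pair $(n,t)$ with $n\geq4$ and $t<-1/2$. Nor do we claim that the constant in~\eqref{eq-pinch} is optimal for $t<-1/2$.
\end{rem}

The rigidity proofs (Sections~\ref{s-euler}--\ref{s-complete}) combine the Weitzenb\"ock formula of~\cite{catino} with the Bochner formula for the Codazzi operator. Combinations of this kind already appear in~\cite[Section 4]{catino} and~\cite{bernardini}. The new ingredient is Proposition~\ref{p-est}, which bounds the resulting curvature term by comparing it with a stochastic matrix. The examples (Sections~\ref{s-red}--\ref{s-high}) are obtained by bifurcation, from product metrics when $n=3,4$ and from the Einstein metrics of B\"ohm~\cite{bohm} when $n\geq5$. That non-Einstein solutions can branch off an Einstein metric at a negative Lichnerowicz eigenvalue is suggested by the second variation formula of~\cite{gv1}, and was observed for black holes by L\"u, Perkins, Pope and Stelle~\cite{lpps}.

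\section{The Euler-Lagrange equation and two divergence identities}\label{s-euler}

We put
$$
\tau\,=\,-(1+2t)\,,\qquad \beta\,=\,\frac{n-2}{2n}\,,
$$
so that $t\leq-1/2$ means $\tau\geq0$, and the contracted Bianchi identity reads $\Div E=\beta\,dR$. A metric is critical exactly when the gradient of $\Ft$ is a constant multiple of $g$. By~\cite[Section 2]{catino}, the trace-less part of this condition is
\begin{equation}\label{eq1}
-\Delta E_{ij}-\tau\Big(\nabla^{2}_{ij}R-\frac{\Delta R}{n}g_{ij}\Big)-2R_{ikjl}E_{kl}-\frac{2+2nt}{n}RE_{ij}+\frac2n|E|^{2}g_{ij}\,=\,0\,,
\end{equation}
and, when $n\neq4$, its trace is
\begin{equation}\label{eq2}
\big(n+4(n-1)t\big)\Delta R\,=\,(n-4)\big(|Ric|^{2}+tR^{2}-\Lambda\big)
\end{equation}
for a constant $\Lambda$. Note that $n+4(n-1)t<0$ for $t\leq-1/2$. Define
$$
\cA=R_{ikjl}E_{ij}E_{kl}\,,\qquad \cB=R_{ij}E_{ik}E_{jk}\,,\qquad D_{ijk}=\nabla_{k}E_{ij}-\nabla_{j}E_{ik}\,,
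$$
and the vector fields
$$
X_{k}=E_{ij}\nabla_{k}E_{ij}+\tau E_{kj}\nabla_{j}R\,,\qquad Y_{k}=E_{ij}\nabla_{j}E_{ik}-E_{ik}\nabla_{j}E_{ij}\,.
$$

\begin{lemma}
Every critical metric for $\Ft$ satisfies
\begin{align}
\Div X&=|\nabla E|^{2}+\tau\beta|\nabla R|^{2}+\Big(\frac{n-2}{n}+\tau\Big)R|E|^{2}-2\cA\,,\label{eq-X}\\
\Div(X-Y)&=\frac12|D|^{2}+\beta(\beta+\tau)|\nabla R|^{2}+\Big(\frac{n-2}{n}+\tau\Big)R|E|^{2}-(\cA+\cB)\,.\label{eq-XY}
\end{align}
\end{lemma}

\begin{proof}
We have $\Div X=|\nabla E|^{2}+\tau\beta|\nabla R|^{2}+\langle E,\Delta E+\tau\nabla^{2}R\rangle$, so~\eqref{eq-X} follows from~\eqref{eq1}. The Ricci identity gives $E_{ij}(\nabla_{k}\nabla_{j}-\nabla_{j}\nabla_{k})E_{ik}=\cB-\cA$, whence
$$
\Div Y\,=\,\nabla_{k}E_{ij}\nabla_{j}E_{ik}-\beta^{2}|\nabla R|^{2}+\cB-\cA\,.
$$
Since $\frac12|D|^{2}=|\nabla E|^{2}-\nabla_{k}E_{ij}\nabla_{j}E_{ik}$, subtracting yields~\eqref{eq-XY}.
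\end{proof}

\section{Closed critical metrics with intermediate Ricci curvature bounded below}\label{s-closed}

This section is devoted to Theorem~\ref{t-closed}. It rests on the next pointwise estimate, which does not use criticality.

\begin{prop}\label{p-est}
Suppose that $Ric_{k_{n}}\geq-k_{n}\eps$ at a point of $(M^{n},g)$, for some $\eps\in\RR$. Then, at this point,
$$
\cA+\cB\,\leq\,\Big(\frac{n-2}{n}R+(n-2)^{2}\eps\Big)|E|^{2}\,.
$$
If equality holds and $E\neq0$, then $Ric$ has exactly two distinct eigenvalues, and moreover:
\begin{itemize}
\item[(a)] if $n=3$, the smaller one is simple and equals $-2\eps$;
\item[(b)] if $n\geq4$, every plane contained in the eigenspace of an eigenvalue $\mu$ has sectional curvature $\mu+(n-2)\eps$.
\end{itemize}
\end{prop}

\begin{proof}
Take any orthonormal basis $\{e_{i}\}$ diagonalizing $Ric$, with eigenvalues $\mu_{1}\leq\dots\leq\mu_{n}$. Put $\lambda_{i}=\mu_{i}-R/n$ and $\sigma_{ij}=Sec(e_{i},e_{j})$ for $i\neq j$. Let $Q$ be the symmetric matrix with $Q_{ii}=\mu_{i}$ and $Q_{ij}=\sigma_{ij}$ for $i\neq j$. As $\mu_{i}=\sum_{j\neq i}\sigma_{ij}$, the $i$-th row of $Q$ has sum $2\mu_{i}$, and
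$$
\cA+\cB\,=\,\sum_{i,j}Q_{ij}\lambda_{i}\lambda_{j}\,=\,\sum_{i<j}\sigma_{ij}(\lambda_{i}+\lambda_{j})^{2}\,.
$$

If $n=3$, then $\sigma_{ij}=R/2-\mu_{l}$ and $\lambda_{i}+\lambda_{j}=-\lambda_{l}$ whenever $i,j,l$ are distinct. Hence
$$
\cA+\cB\,=\,\frac R6|E|^{2}-\sum_{l}\lambda_{l}^{3}\,=\,\Big(\frac R3-\frac{\mu_{1}}2\Big)|E|^{2}+\lambda_{1}(\lambda_{2}-\lambda_{3})^{2}\,.
$$
The inequality and (a) follow, because $\mu_{1}\geq-2\eps$, and $\lambda_{1}<0$ when $E\neq0$.

Now let $n\geq4$ and $\delta=(n-2)\eps$. The hypothesis gives $\mu_{i}-\sigma_{ij}\geq-\delta$ for all $i\neq j$. Therefore the (non-symmetric) matrix $P$ defined by
$$
P_{ii}=0\,,\qquad P_{ij}\,=\,\frac2n\,(\mu_{i}+\delta-\sigma_{ij})+\frac{n-2}{n}\,(\mu_{j}+\delta-\sigma_{ij})\quad(i\neq j)
$$
has non-negative entries. For all $i,j$, including $i=j$,
\begin{equation}\label{eq-PQ}
(P+Q+\delta I)_{ij}\,=\,\frac2n\,\mu_{i}+\frac{n-2}{n}\,\mu_{j}+\delta\,.
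\end{equation}
Summing over $j$, we see that all the rows of $P$ have the same sum
$$
\varrho\,=\,\frac{n-2}{n}R+(n-1)\delta\,.
$$
Let $\mathbf 1=(1,\dots,1)$, and let $\theta$ be the maximum of $\langle Qx,x\rangle/|x|^{2}$ over the non-zero $x\perp\mathbf 1$. Let $x$ be any maximizer. Then $Qx-\theta x\in\RR\mathbf 1$. By~\eqref{eq-PQ} also $(P+Q+\delta I)x\in\RR\mathbf 1$, and so $Px+(\theta+\delta)x\in\RR\mathbf 1$. Choose any indices $i,j$ with $x_{i}=\max_{l}x_{l}$ and $x_{j}=\min_{l}x_{l}$. Then $x_{i}>x_{j}$ and
\begin{equation}\label{eq-osc}
\begin{split}
(\theta+\delta)(x_{i}-x_{j})&=(Px)_{j}-(Px)_{i}\\
&=\varrho\,(x_{i}-x_{j})-\sum_{l}P_{jl}(x_{i}-x_{l})-\sum_{l}P_{il}(x_{l}-x_{j})\,.
\end{split}
\end{equation}
Both sums are non-negative, so $\theta\leq\varrho-\delta=\frac{n-2}{n}R+(n-2)^{2}\eps$. Since $\lambda=(\lambda_{1},\dots,\lambda_{n})$ is orthogonal to $\mathbf 1$, the inequality is proved.

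If equality holds and $E\neq0$, we may take $x=\lambda$, and both sums in~\eqref{eq-osc} vanish. For every $l\neq i$ with $\mu_{l}>\mu_{j}$ we get $P_{il}=0$, that is, $\mu_{l}=\mu_{i}=\sigma_{il}-\delta$. In the same way $\mu_{l}=\mu_{j}=\sigma_{jl}-\delta$ for every $l\neq j$ with $\mu_{l}<\mu_{i}$. Thus there are only two eigenvalues, and (b) follows because the eigenbasis was arbitrary.
\end{proof}

\begin{rem}
Step~\eqref{eq-osc} is the familiar fact that a stochastic matrix does not increase oscillation (see~\cite{dobrushin}). When all the $\mu_{i}$ coincide, the bound on $\theta$ reduces to an estimate of Fujitani used in the stability theory of Einstein metrics (see~\cite[Section 12.H]{besse}). The weights $\frac2n$ and $\frac{n-2}{n}$ are what keeps the row sums of $P$ equal for an arbitrary Ricci tensor.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t-closed}]
Averaging~\eqref{eq-pinch} gives $R\geq-\frac{n(n-1)}{(n-2)^{2}}\tau R$, so $R\geq0$. Apply Proposition~\ref{p-est} with $\eps=\tau R/(n-2)^{2}\geq0$ and integrate~\eqref{eq-XY}. It follows that $R$ is constant, that $D=0$, and that equality holds in Proposition~\ref{p-est} at every point. In particular $Ric$ is a Codazzi tensor. If $R=0$, then~\eqref{eq-pinch} gives $Ric\geq0$, hence $Ric=0$. So assume that $R>0$ and that $g$ is not Einstein, and let $U$ be a connected component of $\{E\neq0\}$.

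On $U$ the Ricci tensor has exactly two eigenvalues $\mu,\mu'$, so these and their eigenbundles $V,V'$ are smooth. For sections $u,v$ of $V$ and any vector $w$ we have $(\nabla_{w}Ric)(u,v)=w(\mu)\langle u,v\rangle$. By the Codazzi equation, $\mu$ is then constant along $V$ if $V$ has rank at least two, and
\begin{equation}\label{eq-cod}
(\mu-\mu')\langle\nabla_{u}v,w\rangle\,=\,w(\mu)\langle u,v\rangle\qquad\hbox{for }w\in V'\,.
\end{equation}
The same holds with the roles of $V$ and $V'$ exchanged.

We claim that $\mu$ and $\mu'$ are constant. For $n=3$ this follows from (a). If both ranks are at least two, it follows from the above and the constancy of $R$. If $n\geq4$ and $\mu'$ is simple, then $R=\mu'+(n-1)\mu$, while (b) gives $R=2\mu'+(n-1)(n-2)(\mu+\delta)$, with $\delta=(n-2)\eps$. Hence
\begin{equation}\label{eq-simple}
(n-1)(n-4)\,\mu\,=\,-R-(n-1)(n-2)\delta\,<\,0\,,
\end{equation}
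so $n\geq5$ and $\mu$ is a negative constant. This proves the claim. Consequently $|E|$ is constant on $U$, so $U=M$, and by~\eqref{eq-cod} the bundles $V$ and $V'$ are parallel. The universal cover splits accordingly, and a simple eigenvalue must vanish.

If $n=3$, (a) now gives $\eps=0$, so $t=-1/2$ and the cover is $\SS^{2}\times\RR$. Let $n\geq4$. A simple eigenvalue $\mu'=0$ would give $R=(n-1)\mu<0$ by~\eqref{eq-simple}, so both ranks are at least two. By (b) the two factors have constant curvature, and an eigenvalue $\mu$ of multiplicity $m$ satisfies $\mu=(m-1)(\mu+\delta)$, that is,
$$
(m-2)\mu+(m-1)\delta\,=\,0\,.
$$
The larger eigenvalue is positive, so its multiplicity is two and $\delta=0$, which means $t=-1/2$. The smaller eigenvalue is then non-negative by~\eqref{eq-pinch}, and it vanishes unless $n=4$. This gives the products in the statement.
\end{proof}

\section{Complete critical metrics with non-negative intermediate Ricci curvature}\label{s-complete}

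Here we prove Theorem~\ref{t-main}. Now $\tau>0$ and $Ric\geq0$. In particular $|E|\leq R$, and the balls $B_{r}$ about a fixed point satisfy $\Vol(B_{r})\leq Cr^{n}$. The letter $C$ denotes constants independent of $r$.

Proposition~\ref{p-est} with $\eps=0$, together with $\cB\geq0$, gives $\cA\leq\cA+\cB\leq\frac{n-2}{n}R|E|^{2}$. By~\eqref{eq-X} and~\eqref{eq-XY},
$$
\Div X\,\geq\,|\nabla E|^{2}+(\tau-1)R|E|^{2}\,,\qquad \Div(X-Y)\,\geq\,\tau R|E|^{2}\,.
$$
Thus $Z=\tau X+(X-Y)$ satisfies $\Div Z\geq\tau|\nabla E|^{2}+\tau^{2}R|E|^{2}$. Moreover $|Z|\leq C|E||\nabla E|$, because $\beta\,dR=\Div E$. Multiplying by $\phi^{2}$, integrating by parts and using Young's inequality, we obtain
\begin{equation}\label{eq-cacc}
\int\phi^{2}R|E|^{2}\,dV\,\leq\,C\int|\nabla\phi|^{2}|E|^{2}\,dV
\end{equation}
for every compactly supported Lipschitz function $\phi$. Let $\eta$ be a cutoff function equal to $1$ on $B_{r}$ and to $0$ outside $B_{2r}$, with $|\nabla\eta|\leq1/r$. Taking $\phi=\eta^{3}$ gives $\int\eta^{6}|E|^{3}\leq C\int\eta^{4}|E|^{2}|\nabla\eta|^{2}$. By H\"older's inequality,
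\begin{equation}\label{eq-growth}
\int_{B_{r}}|E|^{3}\,dV\,\leq\,C\int|\nabla\eta|^{6}\,dV\,\leq\,Cr^{n-6}\,.
\end{equation}
If $n\leq5$, we let $r\to\infty$ and conclude that $E=0$.

For $n\geq6$ we also use~\eqref{eq2}, which takes the form
$$
\Delta R\,=\,c\,\big(|t|R^{2}-|Ric|^{2}+\Lambda\big)\,,\qquad c>0\,.
$$
Summing the inequalities $\sigma_{ij}\leq\mu_{j}$ over $j\neq i$ gives $0\leq\mu_{i}\leq R/2$, and hence $|Ric|^{2}\leq R^{2}/2$.

Suppose first that $\Lambda\geq0$. Then $\Delta R\geq\frac{c\tau}{2}R^{2}$. Multiplying by $\eta^{2n}R^{n-2}$, integrating by parts and absorbing the terms containing $\nabla R$, we get
$$
\int\eta^{2n}R^{n}\,dV\,\leq\,C\int\eta^{2n-2}R^{n-1}|\nabla\eta|^{2}\,dV\,.
$$
H\"older's inequality yields $\int_{B_{r}}R^{n}\leq C\int|\nabla\eta|^{2n}\leq Cr^{-n}$. So $R=0$, and therefore $E=0$.

Suppose now that $\Lambda<0$. Since $Ric\geq0$ and $R$ is bounded below, the Omori-Yau maximum principle~\cite{yau} provides a sequence of points along which $R\to\inf R$ and $\liminf\Delta R\geq0$. Hence $|t|(\inf R)^{2}\geq-\Lambda$, so $\inf R>0$. By~\eqref{eq-cacc}, the function $I(r)=\int_{B_{r}}|E|^{2}$ then satisfies $I(r)\leq Cr^{-2}I(2r)$. By~\eqref{eq-growth} and H\"older's inequality, $I(r)\leq Cr^{n-4}$. Iterating the first inequality $n$ times, we find $I(r)\leq Cr^{-n-4}$. Thus $E=0$ in this case too, and Theorem~\ref{t-main} is proved.

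\section{Critical metrics near a given one}\label{s-red}

The examples come from a standard Lyapunov-Schmidt reduction. We describe it briefly, since the background metric will not always be Einstein. On a closed manifold, critical metrics are the critical points of the scale-invariant functional
$$
\tF_{t}\,=\,\Vol^{(4-n)/n}\,\Ft\,.
$$
Let $g_{0}$ be critical for $t=t_{0}\leq-1/2$, and let $G$ be a compact group of isometries of $g_{0}$. Inner products are taken in $L^{2}(g_{0})$. Let $\Pi$ be the orthogonal projection onto the symmetric two-tensors which are orthogonal to $g_{0}$ and to all Lie derivatives $\cL_{V}g_{0}$, that is, which satisfy $\Div h=0$ and $\int\tr h=0$. Fix a H\"older exponent $\alpha\in(0,1)$, and let $\cV^{j}$ be the space of $G$-invariant $C^{j,\alpha}$ tensors with these two properties. Let $\cG(t,h)$ be the $L^{2}(g_{0})$-gradient of $\tF_{t}$ at $g_{0}+h$. For small $h$ it is a smooth $G$-equivariant map from $C^{4,\alpha}$ to $C^{0,\alpha}$. Finally, let $\cH_{t}=\partial_{h}\cG(t,0)$, and let $\cK$ be the kernel of $\cH_{t_{0}}$ in $\cV^{4}$.

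\begin{lemma}\label{l-red}
The space $\cK$ has finite dimension. For $(t,\xi)\in\RR\times\cK$ near $(t_{0},0)$ there is a unique small $\psi=\psi(t,\xi)\in\cV^{4}\cap\cK^{\perp}$ with $\Pi\cG(t,\xi+\psi)\in\cK$. The map $\psi$ is smooth, and $\psi$ and $\partial_{\xi}\psi$ vanish at $(t_{0},0)$. If $\xi$ is a critical point of the function
$$
\Psi(t,\cdot):\ \xi\,\longmapsto\,\tF_{t}\big(g_{0}+\xi+\psi(t,\xi)\big)\,,
$$
then $g_{0}+\xi+\psi(t,\xi)$ is a smooth critical metric for $\Ft$.
\end{lemma}

\begin{proof}
The operator $\cH_{t_{0}}$ is formally self-adjoint. As $g_{0}$ is critical, it annihilates $g_{0}$ and all $\cL_{V}g_{0}$. Up to a smoothing operator of finite rank, it is a differential operator of order four. At a unit covector $e$, on tensors with $h(e,\cdot)=0$, the quadratic form of its principal symbol is a positive multiple of $|h|^{2}+(1+4t_{0})(\tr h)^{2}$. This form is non-degenerate because $n+4(n-1)t_{0}\neq0$. Hence $\cH_{t_{0}}+(\Div^{*}\Div)^{2}$ is elliptic and self-adjoint. It commutes with $\Pi$ and agrees with $\cH_{t_{0}}$ on $\cV^{4}$. So $\cK$ has finite dimension, and $\cH_{t_{0}}$ is an isomorphism from $\cV^{4}\cap\cK^{\perp}$ onto $\cV^{0}\cap\cK^{\perp}$. The implicit function theorem gives $\psi$.

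At a critical point of $\Psi(t,\cdot)$, the tensor $h=\xi+\psi$ satisfies $\Pi\cG=0$, where $\cG=\cG(t,h)$. So $\cG=\cL_{V}g_{0}+cg_{0}$ with $c\in\RR$ and $V$ orthogonal to the Killing fields. By Korn's inequality, $\|V\|_{H^{1}}+|c|\leq C\|\cG\|_{L^{2}}$. Since $\tF_{t}$ is invariant under diffeomorphisms and scaling, $\cG$ is orthogonal to $\cL_{V}(g_{0}+h)+c(g_{0}+h)$. Therefore
$$
\|\cG\|_{L^{2}}^{2}\,=\,-\langle\cG,\cL_{V}h+ch\rangle\,\leq\,C\|h\|_{C^{1}}\|\cG\|_{L^{2}}^{2}\,,
$$
and $\cG=0$ when $h$ is small. Then $h$ solves the elliptic system $\cG(t,h)+(\Div^{*}\Div)^{2}h=0$, so it is smooth.
\end{proof}

\section{Non-Einstein critical metrics in dimensions three and four}\label{s-low}

We prove parts (i) and (ii) of Theorem~\ref{t-ex} together. Let $m=n-2\in\{1,2\}$, $N=\SS^{m}$ and $M=N\times\SS^{2}$. Let $x$ be the last coordinate function on $N\subset\RR^{m+1}$, and let $G=O(m)\times O(3)$, where $O(m)$ preserves $x$. Every $O(3)$-invariant metric on $M$ is a warped product $g=g_{N}+f^{2}g_{\SS^{2}}$. Let $K$ be the Gauss curvature of $g_{N}$, with $K=0$ if $m=1$. The Ricci tensor of $g$ equals $Kg_{N}-2f^{-1}\nabla^{2}f$ on $TN$, and it has the eigenvalue $f^{-2}(1-|\nabla f|^{2}-f\Delta f)$ on $T\SS^{2}$. Hence
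$$
f^{2}\Big(|Ric|^{2}-\frac12R^{2}\Big)\,=\,4|\nabla^{2}f|^{2}-2(\Delta f)^{2}-4\Big(K-\frac{\Delta f}{f}\Big)\big(1-|\nabla f|^{2}-f\Delta f\big)\,,
$$
and the Bochner formula on $N$ gives
\begin{equation}\label{eq-warp}
\mathcal F_{-1/2}(g)\,=\,16\pi\int_{N}\Big(-K-\frac12(\Delta f)^{2}+Kf\Delta f+\frac{1-|\nabla f|^{2}}{f}\,\Delta f\Big)\,dV_{N}\,.
\end{equation}

\smallskip
\noindent\emph{Step 1: the product metrics.} For $s>0$ let $g_{s}=s^{-1}g_{\SS^{m}}+g_{\SS^{2}}$, so that $K=(m-1)s$ and $\Delta x=-ms\,x$. We perturb $g_{s}$ by taking $f=1+u$ and adding a tensor $h_{N}$ to the metric of $N$. Let $K'$ be the resulting first variation of $K$. Recall that $\int_{N}K$ is constant and that $\int_{N}f^{-1}\Delta f=\int_{N}f^{-2}|\nabla f|^{2}$. So the expansion of~\eqref{eq-warp} has no linear term, and its quadratic term is $16\pi q_{s}$, where
$$
q_{s}(h_{N},u)\,=\,\int_{N}\Big(-\frac12(\Delta u)^{2}+\big(1-(m-1)s\big)|\nabla u|^{2}+K'\Delta u\Big)\,dV_{N}\,.
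$$
If $n=3$ then $\mathcal F_{-1/2}(g_{s})=0$, and if $n=4$ then $\tF_{t}=\Ft$. In both cases every $g_{s}$ is critical for $\tF_{-1/2}$, since the gradient at $g_{s}$ is $O(3)$-invariant. Moreover the Hessian on the tensors $h_{N}+2u\,g_{\SS^{2}}$ is a positive multiple of $q_{s}$. We note that
\begin{equation}\label{eq-qs}
q_{s}(0,x)\,=\,ms\Big(1-\frac{s}{s_{0}}\Big)\int_{N}x^{2}\,dV_{N}\,,\qquad\hbox{where}\quad s_{0}=\frac{2}{3m-2}\,.
\end{equation}
Also, $\tF_{t}(g_{s})=\mathrm{const}+(t+\frac12)S(s)$, where $S(s)=\Vol(g_{s})^{4/n}R_{g_{s}}^{2}$. The function $S$ is a positive multiple of $s^{-2/3}$ if $m=1$, and of $(1+s)^{2}/s$ if $m=2$. In both cases
\begin{equation}\label{eq-S}
S'(s_{0})\,<\,0\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: the kernel.} We apply Lemma~\ref{l-red} to the metric $g_{s_{0}}$, with $t_{0}=-1/2$. Modulo Lie derivatives we may write $h_{N}=2w\,g_{N}$, with $w$ constant if $m=1$. If $m=1$, the null space of $q_{s_{0}}$ is given by $\Delta(\Delta+2)u=0$. If $m=2$, then $K'=-(\Delta+1)w$, and the null space is given by
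$$
\Delta(\Delta+1)u\,=\,0\,,\qquad \Delta(\Delta+1)(u+w)\,=\,0\,.
$$
In both cases the invariant solutions $u,w$ lie in the span of $1$ and $x$, and $x\,g_{N}$ is a Lie derivative. Hence $\cK$ is spanned by a non-zero trace-less combination $\xi_{0}$ of $g_{\SS^{m}}$ and $g_{\SS^{2}}$ with constant coefficients, and by
$$
\xi_{1}\,=\,\Pi(2x\,g_{\SS^{2}})\,=\,2x\,g_{\SS^{2}}-\cL_{V}g_{s_{0}}\,.
$$
By averaging, $V$ may be taken $G$-invariant, so it is a vector field on $N$. In particular $\xi_{1}\neq0$.

Write $\xi=b\,\xi_{0}+a\,\xi_{1}$. The metric $g_{s_{0}}+b\,\xi_{0}$ is a constant multiple $\hat g_{s}$ of some $g_{s}$. We use $s$ instead of $b$ as a coordinate, and write $\Psi=\Psi(t,s,a)$. The reflection $x\mapsto-x$ commutes with $G$, fixes $\xi_{0}$ and reverses $\xi_{1}$, so $\Psi$ is even in $a$. The gradient of $\tF_{t}$ at $\hat g_{s}$ is $O(m+1)\times O(3)$-invariant, so its image under $\Pi$ lies in $\RR\xi_{0}$. Therefore $\psi=0$ when $a=0$, and
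\begin{equation}\label{eq-a0}
\Psi(t,s,0)\,=\,\mathrm{const}+\Big(t+\frac12\Big)S(s)\,.
\end{equation}

\smallskip
\noindent\emph{Step 3: the branch.} Let $\kappa(s)=\partial_{a}^{2}\Psi(-\frac12,s,0)$, and let $H_{s}$ be the Hessian of $\tF_{-1/2}$ at its critical point $\hat g_{s}$. Then $\kappa(s)=H_{s}(h_{s},h_{s})$, where
$$
h_{s}\,=\,\xi_{1}+\partial_{a}\psi\,=\,2x\,g_{\SS^{2}}-\cL_{V}\hat g_{s}+O(|s-s_{0}|)\,.
$$
Now $\cL_{V}\hat g_{s}$ is in the null space of $H_{s}$, and $2x\,g_{\SS^{2}}$ is in that of $H_{s_{0}}$. It follows that
$$
\kappa(s)\,=\,H_{s}(2x\,g_{\SS^{2}},2x\,g_{\SS^{2}})+O(|s-s_{0}|^{2})\,.
$$
By~\eqref{eq-qs}, $\kappa(s_{0})=0$ and $\kappa'(s_{0})<0$.

Consider the equations $\partial_{s}\Psi=0$ and $a^{-1}\partial_{a}\Psi=0$. Their left-hand sides are smooth, even in $a$, and vanish at $(-\frac12,s_{0},0)$. By~\eqref{eq-a0}, their Jacobian with respect to $(t,s)$ at this point is triangular, with diagonal entries $S'(s_{0})$ and $\kappa'(s_{0})$. So they have a smooth solution $(t(a),s(a))$, which is even in $a$. Expanding the first equation, we obtain
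$$
t(a)\,=\,-\frac12-\frac{\kappa'(s_{0})}{2S'(s_{0})}\,a^{2}+O(a^{4})\,.
$$
By~\eqref{eq-S}, $t(a)$ takes every value below $-1/2$ that is close enough to $-1/2$. The corresponding critical metrics converge to $g_{s_{0}}$ in $C^{4,\alpha}$ as $a\to0$. The Ricci eigenvalues of $g_{s_{0}}$ are $(0,1,1)$ if $n=3$, and $(\frac12,\frac12,1,1)$ if $n=4$. For small $a$ these metrics are therefore not Einstein, and they have $R>0$ if $n=3$ and $Ric>0$ if $n=4$. This proves (i) and (ii).

\section{Non-Einstein critical metrics in higher dimensions}\label{s-high}

On a closed Einstein manifold with $Ric=\mu g$, $\mu>0$, we denote the Lichnerowicz Laplacian by
$$
(\Delta_{L}h)_{ij}\,=\,-\Delta h_{ij}-2R_{ikjl}h_{kl}+2\mu h_{ij}\,.
$$
On trace-less, divergence-free (TT) tensors, the linearization of the Ricci tensor is $\frac12\Delta_{L}$. We call a $G$-invariant Einstein metric \emph{$G$-nondegenerate} if $\Delta_{L}h=2\mu h$ has no non-zero $G$-invariant TT solution.

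\begin{prop}\label{p-bif}
Let $(M^{n},g_{0})$, $n\geq5$, be a closed $G$-nondegenerate Einstein manifold with $\mu>0$. Let $\nu$ be an eigenvalue of $\Delta_{L}$ on $G$-invariant TT tensors, and suppose that
$$
t_{0}\,=\,\frac{1}{2n}\Big(\frac{\nu}{\mu}-4\Big)\,<\,-\frac12\,.
$$
Then there are numbers $t_{i}\to t_{0}$ and non-Einstein critical metrics for $\mathcal F_{t_{i}}$ on $M$ with $Ric>0$.
\end{prop}

\begin{proof}
Normalize $g_{0}$ to have unit volume. Let $h\in\cK$, and let $R'=-\Delta\tr h-\mu\tr h$ be the corresponding variation of the scalar curvature. Linearizing~\eqref{eq2} gives
$$
\big(n+4(n-1)t_{0}\big)\Delta R'\,=\,2(n-4)(1+nt_{0})\mu R'+\mathrm{const}\,.
$$
Both coefficients are negative and $\int R'=0$, so $R'=0$. By the Lichnerowicz estimate, $\mu$ is not an eigenvalue of $-\Delta$. Hence $\tr h=0$, and $h$ is TT. Linearizing~\eqref{eq1} on TT tensors gives the formula of~\cite{gv1},
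$$
\cH_{t}h\,=\,\frac12\,(\Delta_{L}-2\mu)\big(\Delta_{L}-(4+2nt)\mu\big)h\,.
$$
By nondegeneracy, $\cK\neq0$ is the space of invariant TT eigentensors with eigenvalue $\nu$. On it $\cH_{t}$ acts as multiplication by $n\mu(2\mu-\nu)(t-t_{0})$, where $\nu<0$.

Since $g_{0}$ is critical for every $t$ and $\cH_{t}$ preserves $\cK$, we have $\psi(t,\xi)=O(|\xi|^{2})$. So $\xi=0$ is a non-degenerate local minimum of $\Psi(t,\cdot)$ for $t>t_{0}$, and a non-degenerate local maximum for $t<t_{0}$. Suppose that it were the only critical point in a fixed closed ball, for all $t$ near $t_{0}$. That ball would then be an isolating neighborhood of $\{0\}$ for all the gradient flows, and the Conley index of $\{0\}$ would be independent of $t$ by continuation~\cite{conley}. But this index is a sphere of dimension $0$ on one side of $t_{0}$, and of dimension $\dim\cK>0$ on the other.

Thus there are $(t_{i},\xi_{i})\to(t_{0},0)$ such that $\xi_{i}\neq0$ is critical for $\Psi(t_{i},\cdot)$. The critical metrics given by Lemma~\ref{l-red} converge to $g_{0}$ in $C^{4,\alpha}$. For large $i$ they have $Ric>0$ and $E=\frac12(\nu-2\mu)\xi_{i}+O(|\xi_{i}|^{2})\not\equiv0$.
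\end{proof}

We apply this to B\"ohm's metrics. Let $p=2$, $q\in\{2,3\}$, $d=p+q$ and $B=\SS^{p+1}\times\SS^{q}$. Let $G=O(p+1)\times\mathbb Z_{2}\times O(q+1)$, where $O(p+1)$ fixes the poles of $\SS^{p+1}$ and $\mathbb Z_{2}$ is the reflection in its equator.

\begin{lemma}\label{l-bohm}
There is a sequence of $G$-nondegenerate Einstein metrics on $B$, with Einstein constants $\mu_{j}>0$, for which $\Delta_{L}$ has eigenvalues $\nu_{j}$ on $G$-invariant TT tensors with $\nu_{j}/\mu_{j}\to-\infty$.
\end{lemma}

The metrics, and the spiralling that produces them, are due to B\"ohm~\cite{bohm}. Their negative modes were found by Gibbons, Hartnoll and Pope~\cite{ghp}; see also~\cite{verger}, and~\cite{delay} for the divergence of the lowest eigenvalue. We go through the construction in order to obtain the nondegeneracy as well.

\begin{proof}
\emph{Step 1: the initial value problem.} For every $\mu\in\RR$ there is a smooth metric
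$$
g_{\mu}\,=\,dr^{2}+a(r)^{2}g_{\SS^{p}}+b(r)^{2}g_{\SS^{q}}
$$
near $\{0\}\times\SS^{q}$ in $\RR^{p+1}\times\SS^{q}$, with $Ric=\mu g_{\mu}$, $a(0)=b'(0)=0$ and $a'(0)=b(0)=1$ (see~\cite{bohm,ew}). We extend it to the maximal interval of $r$. In terms of $\mathbf u=\big((\log\frac ar)',(\log b)'\big)$, the radial and $\SS^{q}$ components of the Einstein equation read
$$
\mathbf u'+\frac1rA\mathbf u\,=\,F(\mathbf u,\log b,\mu)\,,\qquad A=\begin{pmatrix}2&-q\\0&p\end{pmatrix},
$$
with $F$ smooth. Since $A$ has positive eigenvalues, bounded solutions satisfy $\mathbf u(r)=r\int_{0}^{1}s^{A}F|_{rs}\,ds$. On a short interval the right-hand side is a contraction in $\mathbf u$. Hence $g_{\mu}$ depends smoothly on $\mu$, and the linearized initial value problem has a unique smooth solution for each variation of $\mu$.

Define $\rho,w,v,z$ by
$$
a=\sqrt{\tfrac{p-1}{d-1}}\;\rho\,e^{qw}\,,\qquad b=\sqrt{\tfrac{q-1}{d-1}}\;\rho\,e^{-pw}\,,\qquad v=\rho\,w'\,,\qquad z=\rho'\,.
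$$
Put $\gamma=pq/(d-1)$ and $U(w)=(pe^{-2qw}+qe^{2pw})/d$. The function $U$ is proper and strictly convex, with minimum $U(0)=1$. With a dot denoting $\rho\,\frac{d}{dr}$, the Einstein equations become
\begin{equation}\label{eq-ode}
\dot w=v\,,\qquad \dot v=-(d-1)zv-\frac{U'(w)}{2\gamma}\,,\qquad \dot z=-pq\,v^{2}-\eta\,,
\end{equation}
where the function $\eta=\gamma v^{2}+U(w)-z^{2}$ equals $\mu\rho^{2}/d$ along $g_{\mu}$. The system~\eqref{eq-ode} is autonomous in $(w,v,z)$, and $O=(0,0,1)$ is an equilibrium. Its eigenvalues are $2$ and the roots $\omega,\bar\omega$ of $\omega^{2}+(d-1)\omega+2(d-1)=0$. These roots have negative real part, and they are not real because $d<9$. Near $O$, the stable manifold is $\{\eta=0\}$ and the unstable manifold is the $z$-axis.

For $\mu=0$ the function $z=(\gamma v^{2}+U)^{1/2}$ is non-increasing, so the orbit is bounded in forward time. Its limit set is invariant and contained in $\{v=0\}$. Hence this non-constant orbit converges to $O$.

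\smallskip
\noindent\emph{Step 2: closing up.} Belitskii's theorem~\cite{belitskii} states that a smooth flow is $C^{1}$-conjugate to its linear part near a hyperbolic equilibrium, provided that the eigenvalues satisfy $\mathrm{Re}\,\omega_{i}\neq\mathrm{Re}\,\omega_{j}+\mathrm{Re}\,\omega_{l}$ whenever $\mathrm{Re}\,\omega_{j}<0<\mathrm{Re}\,\omega_{l}$. (It is proved there for maps; one applies it to the time-one map and averages the conjugacy over unit time.) This condition holds at $O$. So there are $C^{1}$ coordinates $(\zeta,y)\in\mathbb C\times\RR$ near $O$ in which $\dot\zeta=\omega\zeta$ and $\dot y=2y$, with $y>0$ where $\eta>0$.

Fix a large $r$. The curve $\mu\mapsto(w,v,z)(r;\mu)$ crosses $\{\eta=0\}$ transversally at $\mu=0$, because $\eta=\mu\rho^{2}/d$. It is thus a $C^{1}$ graph $\zeta=\zeta_{0}(y)$, with $\zeta_{0}(0)\neq0$ and $dy/d\mu>0$. Fix a small $y_{1}>0$, and parametrize the small $\mu>0$ by $T$, where $y=y_{1}e^{-2T}$. The orbit of $g_{\mu}$ meets $\{y=y_{1}\}$ at $\zeta(T)=e^{\omega T}\zeta_{0}(y_{1}e^{-2T})$. As $T\to\infty$,
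$$
e^{-\omega T}\zeta(T)\to\zeta_{0}(0)\,,\qquad e^{-\omega T}\zeta'(T)\to\omega\,\zeta_{0}(0)\,.
$$
On the $z$-axis we have $\dot z=z^{2}-1$, so this orbit crosses $\{z=0\}$ transversally at the origin. The flow therefore induces a $C^{1}$ local diffeomorphism from $\{y=y_{1}\}$ to $\{z=0\}$ which takes $\zeta=0$ to the origin. Let $\Phi(T)$ be the value of $v$ when the orbit of $g_{\mu}$ reaches $\{z=0\}$. For some complex $c\neq0$ we get
$$
e^{-T\,\mathrm{Re}\,\omega}\,\Phi(T)\,=\,\mathrm{Re}\big(c\,e^{iT\,\mathrm{Im}\,\omega}\big)+o(1)\,,
$$
where the error tends to zero together with its derivative. So $\Phi$ has simple zeros $T_{j}\to\infty$. In other words, there are pairs $(r_{j},\mu_{j})$, with $\mu_{j}>0$, at which
\begin{equation}\label{eq-jac}
v=z=0\qquad\hbox{and}\qquad\det\frac{\partial(v,z)}{\partial(r,\mu)}\neq0\,,
\end{equation}
and $w(r_{j};\mu_{j})\to0$. Since $a'=b'=0$ at $r_{j}$, the solution is symmetric about $r_{j}$. It defines a smooth $G$-invariant Einstein metric on $B$, with $r\in[0,2r_{j}]$.

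\smallskip
\noindent\emph{Step 3: nondegeneracy.} Let $g=g_{\mu_{j}}$, and let $h$ be a $G$-invariant TT tensor with $\Delta_{L}h=2\mu_{j}h$. On $\{r<2r_{j}\}$ choose a constant $c$ and a smooth field $V=\phi(r)\partial_{r}$, with $\phi(0)=0$, such that $\tilde h=h-cg-\cL_{V}g$ has no $dr^{2}$ component and its $\SS^{q}$ component vanishes at $r=0$. The variation of the Ricci tensor in the direction $\tilde h$ is $\mu_{j}\tilde h+c\mu_{j}g$. By the uniqueness in Step 1, $\tilde h=c\mu_{j}\,\partial_{\mu}g_{\mu}$.

The functions $v$ and $z$ make sense for every $O(p+1)\times O(q+1)$-invariant metric, derivatives being taken with respect to arc length, and they do not change under scaling. They vanish on the equator for every $G$-invariant metric. Taking their variation in the direction $h$, we get
$$
c\mu_{j}\,\partial_{\mu}(v,z)+\phi(r_{j})\,\partial_{r}(v,z)\,=\,0\qquad\hbox{at }(r_{j},\mu_{j})\,.
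$$
By~\eqref{eq-jac}, $c=0$, and so $h=\cL_{V}g$. Now $\tr h=0$ says that $a^{p}b^{q}\phi$ is constant. Hence $\phi=0$ and $h=0$.

\smallskip
\noindent\emph{Step 4: the eigenvalues.} Rescale the metrics to have Einstein constant $d$, so that $\rho^{2}=\eta$, and translate $r$ so that the equator is at $r=\pi/2$. Since $w(r_{j};\mu_{j})\to0$, the metrics converge smoothly on compact subsets of $\{0<r<\pi\}$ to the sine cone $w=0$, $\rho=\sin r$. Consider the $G$-invariant tensors
$$
h\,=\,\chi(r)\,\big(q\,a^{2}g_{\SS^{p}}-p\,b^{2}g_{\SS^{q}}\big)\,,\qquad\chi\in C_{c}^{\infty}(0,\pi)\,,\quad\chi(\pi-r)=\chi(r)\,.
$$
On the sine cone,
\begin{gather*}
|h|^{2}=pqd\,\chi^{2}\,,\qquad|\nabla h|^{2}=pqd\,\big(\chi'^{2}+2\chi^{2}\cot^{2}r\big)\,,\\
R_{ikjl}h_{ij}h_{kl}=\Big(\frac{d-1}{\sin^{2}r}+\cot^{2}r\Big)|h|^{2}\,.
\end{gather*}
So, for fixed $\chi$, the Rayleigh quotient of $\Delta_{L}$ at $h$ converges as $j\to\infty$ to
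$$
2d+\frac{\int_{0}^{\pi}\big(\chi'^{2}-2(d-1)\chi^{2}\sin^{-2}r\big)\sin^{d}r\,dr}{\int_{0}^{\pi}\chi^{2}\sin^{d}r\,dr}\,.
$$
As $2(d-1)$ exceeds the sharp Hardy constant $(d-1)^{2}/4$, there is $\chi_{0}\in C_{c}^{\infty}(0,\infty)$ with $\int(\chi_{0}'^{2}-2(d-1)r^{-2}\chi_{0}^{2})\,r^{d}\,dr<0$. For $\chi(r)=\chi_{0}(Lr)+\chi_{0}(L(\pi-r))$ the last expression tends to $-\infty$ as $L\to\infty$. Hence the ratio between the lowest eigenvalue of $\Delta_{L}$ on $G$-invariant tensors and the Einstein constant tends to $-\infty$. Finally, an eigentensor with negative eigenvalue is TT. Indeed, on an Einstein manifold the trace and the divergence intertwine $\Delta_{L}$ with the Hodge Laplacian, which is non-negative.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t-ex}]
For $n=5,6$, part (iii) follows from Proposition~\ref{p-bif} and Lemma~\ref{l-bohm}. For $n\geq7$, take the $j$-th metric of the lemma on $B=\SS^{3}\times\SS^{2}$. Form its product with the round sphere $(\SS^{n-5},\bar g)$ having the same Einstein constant $\mu_{j}$, and use the group $G\times O(n-4)$. The invariant tensors are those of the form $h_{B}+u\,\bar g$, where the tensor $h_{B}$ and the function $u=u(r)$ are $G$-invariant on $B$. The Lichnerowicz Laplacian acts as $\Delta_{L}$ on $h_{B}$ and as $-\Delta$ on $u$. So $\nu_{j}$ remains an eigenvalue on invariant TT tensors, and nondegeneracy follows once we show that $-\Delta u=2\mu_{j}u$ forces $u=0$.

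For such a function, the Bochner formula gives
$$
\mu_{j}\int_{B}(u')^{2}\,dV\,=\,\int_{B}|\nabla^{2}u|^{2}\,dV\,\geq\,\int_{B}(u'')^{2}\,dV\,=\,\int_{B}|\nabla u'|^{2}\,dV\,.
$$
The Lipschitz function $u'$ is odd under the reflection, so it has mean zero. By the Lichnerowicz estimate the right-hand side is at least $\frac54\mu_{j}\int_{B}(u')^{2}$. Thus $u'=0$, and then $u=0$. Proposition~\ref{p-bif} now proves (iii).

Lastly, let $c_{j}=\frac12(\nu_{j}/\mu_{j}-4)$ for the metrics on $\SS^{3}\times\SS^{2}$. We have shown that each number $c_{j}/n<-1/2$ with $n\geq7$ is a limit of values of $t$ for which a closed non-Einstein critical metric with $Ric>0$ exists. Since $c_{j}\to-\infty$, these numbers are dense in $(-\infty,-1/2)$.
\end{proof}

\end{document}
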